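\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}

\title{Optimal Testing of AND--OR Trees Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tester must learn the value of an AND--OR tree with independent random leaves and pays for each leaf she tests. A ratio rule is optimal for trees of depth two, while the complexity of deeper trees is a long-standing open question. I prove that the problem is PSPACE-complete already at depth three with unit costs. It is equally hard to approximate the optimal cost to inverse-polynomial precision, or to find a near-optimal first test. The proof treats tests as discovery actions and expresses the expected cost through predetermined effective values, which can be arranged to encode a game against nature.
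\end{abstract}

\section{Introduction}

Many decisions rest on a logical combination of facts that are costly to check. Diagnosing a series--parallel system, evaluating a database predicate and searching an inference tree all have this form. The classical model for these tasks is an AND--OR tree, or \emph{read-once formula}, with independent random leaves. A policy tests leaves one at a time until the value of the formula is known, and the aim is to minimize the expected cost of the tests.

As an illustration, take a firm that wants to know whether any of several designs is viable. A design is viable if one of its candidate materials works and one of its candidate processes works. The firm can screen materials first and turn to processes once a material succeeds, or it can do the reverse. It can also suspend one design in favor of another. With a single design, a simple ratio rule is optimal. With several, the best way to approach one design depends on how the others are approached.

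Greiner et al.\ (2006) left open whether optimal policies for AND--OR trees can be found in polynomial time, and I know of no earlier proof of even NP-hardness. This paper settles the question. First, I prove that computing the optimal expected cost is PSPACE-complete. The hard instances are those of the example: they have depth three and every test costs one. Since depth two is solvable in polynomial time, the depth cannot be lowered.

Second, I show that the hardness is robust. The probabilities need only polynomially large denominators, and there is no fully polynomial approximation scheme unless P${}={}$PSPACE. Choosing the first test is as hard as computing the cost. Optimal policies do not even have short descriptions, unless PSPACE collapses to the class MA.

The method comes from consumer search. Greminger (2022) studies a consumer who must discover a product before inspecting it. He values each discovery by a myopic comparison with an outside option, and shows that the outcome of search is determined by \emph{effective values} that are fixed in advance. In an AND--OR tree, a test that makes other tests worthwhile is such a discovery. I derive an effective-value formula for the expected cost of testing and then use it in reverse. When an alternative can be discovered along two routes, the tester chooses its effective values. The formula turns these choices into a quadratic objective whose coefficients I can prescribe.

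Section 2 reviews earlier work, and Section 3 defines the problem. Section 4 states the main result together with extensions and limitations. Section 5 constructs the hard instances and derives their expected cost. Section 6 compares special cases, and Section 7 concludes. The proofs are collected in the appendix.

\section{Related Literature}

The problem belongs to the literature on sequential testing, surveyed by \"Unl\"uyurt (2004). Tarsi (1983) shows that depth-first evaluation is optimal for balanced trees with identical leaves. Boros and \"Unl\"uyurt (2000) and Greiner et al.\ (2006) show that it is optimal for all trees of depth two and that it can fail on deeper trees. The latter paper is the closest to this one. It also gives a dynamic program whose running time is exponential only in the number of gates. My result shows that no polynomial algorithm exists unless P${}={}$PSPACE.

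Later work turned to approximation and to restricted policies. Deshpande et al.\ (2016) develop approximation algorithms for stochastic Boolean function evaluation. Happach et al.\ (2022) approximate the best non-adaptive policy for read-once formulas, and Hellerstein et al.\ (2022) show that adaptive policies can be far better. The hardness results I know in this area use repeated variables or correlated leaves, as in the monotone DNF formulas of Allen et al.\ (2017). The present paper uses neither.

My analysis draws on the theory of search. Reservation values go back to Weitzman (1979), and Keller and Oldale (2003) treat actions that branch into new actions. Replacing costs by capped values originates with Weber (1992), Kleinberg et al.\ (2016), Armstrong (2017) and Choi et al.\ (2018). Greminger (2022) extends this device to discovery. Inequality \eqref{eq:cap} below is an instance of it.

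Index rules can fail once an alternative may be explored in several ways (Whittle, 1980; Doval, 2018). Fu et al.\ (2023) prove that Pandora's problem with nonobligatory inspection is NP-hard, and so showed that such local choices can be a source of hardness. Bowers et al.\ (2025) and Chawla et al.\ (2025) give approximations when each alternative is a general Markov decision process. Those models contain actions that cannot be undone, such as selecting a box unopened. In an AND--OR tree no test rules out another, so commitment has to be enforced by costs alone.

Finally, I borrow two standard tools. The cost of a ratio rule (Smith, 1956) is a sum over pairs of jobs, which Skutella (2001) uses to relate scheduling to quadratic programs and Max-Cut. Games against nature are due to Papadimitriou (1985), and Condon et al.\ (1997) use interactive proofs to show that they are hard to approximate.

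\section{The Testing Problem}

A formula $f$ is a rooted tree of AND and OR gates whose $N$ leaves are distinct Boolean variables. Its \emph{depth} is the largest number of gates on a path from the root to a leaf. Leaf $a$ is true with probability $p_a\in(0,1)$, independently of the other leaves. Testing it costs $c_a>0$ and reveals its value. All numbers are rational and known to the tester.

A \emph{history} $h$ lists the leaves tested so far and their values. A gate is \emph{determined} at $h$ if these values fix its output. A \emph{policy} $\pi$ names an untested leaf at every history at which $f$ is not determined, and stops as soon as $f$ is determined. There are no precedence constraints. I write $C(\pi)$ for the expected cost of $\pi$ and $C^*$ for its minimum. Randomization does not lower this minimum, so policies are taken to be deterministic.

\subsection{The Tester's Dynamic Decision Problem}

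Let $U(h)$ be the least expected cost of finishing from $h$. It is zero if $f$ is determined. Otherwise
\begin{equation}\label{eq:bellman}
U(h)=\min_{a\text{ untested}}\bigl\{c_a+p_a\,U(h,a\text{ true})+(1-p_a)\,U(h,a\text{ false})\bigr\},
\end{equation}
and $C^*=U(\emptyset)$. The number of histories is exponential in $N$. The question is whether the tree structure allows one to avoid them.

\section{Complexity of the Optimal Policy}

At depth two it does. Call an OR of leaves a \emph{list}. To \emph{scan} a list is to test its leaves in non-increasing order of probability until one is true or none is left. A single leaf counts as a list.

\begin{fact}[Boros and \"Unl\"uyurt, 2000; Greiner et al., 2006]\label{fact}
Let a formula with unit costs be an AND of lists. Define the ratio of a list as the expected cost of scanning it divided by the probability that it is false. It is optimal to scan the lists one at a time, in any order of non-decreasing ratios, and to stop at the first false list.
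\end{fact}

Theorem \ref{thm:main} shows that one more level makes the problem as hard as any problem solvable in polynomial space.

\begin{theorem}\label{thm:main}
Deciding whether $C^*\le\tau$ for a given formula and rational $\tau$ is PSPACE-complete. Moreover, there is an absolute constant $\gamma$ for which the following three tasks are PSPACE-hard, even for formulas of depth three with unit costs whose probabilities have a common denominator of at most $N^\gamma$.
\begin{itemize}
\item \textsc{Exact cost}: decide whether $C^*\le\tau$.
\item \textsc{Approximate cost}: compute $C^*$ within a factor of $1+N^{-\gamma}$.
\item \textsc{First test}: find the first test of some policy $\pi$ with $C(\pi)\le(1+N^{-\gamma})C^*$.
\end{itemize}
\end{theorem}

The reduction starts from a \emph{quadratic game}. Such a game has $n\ge2$ variables $s_1,\dots,s_n$, which are set in this order and in full view. Each variable is either a \emph{choice}, which the player sets to $+1$ or $-1$, or a \emph{coin}, which nature sets to $0$ or $1$ with equal probability. There are $\ell\ge1$ terms $(i_r,j_r,\varepsilon_r)$ with $i_r\ne j_r$ and $\varepsilon_r\in\{-1,+1\}$, and terms may repeat. The player minimizes the expectation of
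\[
\Phi(s)=\sum_{r=1}^{\ell}\varepsilon_r\,s_{i_r}s_{j_r}.
\]
I reserve the word \emph{strategy} for this game. Let $\val$ be the minimum of $\E\Phi$ over strategies. If $s_1$ is a choice, let $\val^+$ and $\val^-$ be the minima subject to $s_1=+1$ and $s_1=-1$.

\begin{proposition}\label{prop:game}
For every language in PSPACE, a polynomial-time algorithm maps each word to an integer $\theta$ and a quadratic game in which $s_1$ is a choice, such that $\val^-=\theta$ and
\[
\val^+\le\theta-\tfrac23\ \text{ if the word is in the language},\qquad
\val^+\ge\theta+\tfrac23\ \text{ otherwise}.
\]
\end{proposition}

Section 5 builds a formula whose optimal cost is, up to a negligible error, an increasing affine function of $\val$.

\subsection{Extensions}

\textbf{Other forms.} The hard formulas have an OR at the root. Exchanging AND with OR and true with false shows that Theorem \ref{thm:main} also holds with an AND at the root. Reading AND as series composition and OR as parallel composition, it holds for testing whether the terminals of a series--parallel network are connected.

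\textbf{Short descriptions.} One might hope that optimal policies, although hard to find, follow a compact rule such as a table of indices. The next result excludes every rule that can be stored in polynomial space and applied in polynomial time, under a standard assumption. Here MA is the class of languages with polynomial-size proofs that can be checked in randomized polynomial time.

\begin{proposition}\label{prop:circuit}
Suppose that every unit-cost formula of depth three has an optimal policy computed by a Boolean circuit of size polynomial in the length of the instance. Then \textup{PSPACE}${}={}$\textup{MA}.
\end{proposition}

\subsection{Limitations}

The gap in Theorem \ref{thm:main} is inverse-polynomial. It does not exclude a constant-factor approximation, or even an approximation scheme whose running time is polynomial for each fixed precision. The construction also needs unequal probabilities, so it says nothing about deep trees with identical leaves. Finally, it concerns adaptive policies and not the best fixed order of tests.

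\section{Effective Values and Expected Cost}

Fix a quadratic game and a small rational $\delta>0$. The symbol $O(\delta^r)$ denotes a quantity whose absolute value is at most $\delta^r$ times a fixed polynomial in $n\ell$. This polynomial is the same for all games and policies. All claims are made for $\delta$ below the reciprocal of another such polynomial.

\subsection{The Instances}

The formula is $f=g_1\vee\dots\vee g_n$, with one \emph{component} $g_i$ for each variable. All costs are one. Put $K=3\ell$ and $L=4\ell+2$. Every list below has $K+1$ leaves: a \emph{head} in position $0$ and a \emph{tail} in positions $1,\dots,K$. The leaves of these lists are called \emph{rare}. Each rare leaf $a$ has an integer \emph{score} $m_a$.

Term $r$ is assigned the positions $3r-2$, $3r-1$ and $3r$. Put $\alpha_{ir}=1$ if $i=i_r$, put $\alpha_{ir}=\varepsilon_r$ if $i=j_r$, and put $\alpha_{ir}=0$ otherwise. Define
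\[
\bigl(e_i(3r-2),\,e_i(3r-1),\,e_i(3r)\bigr)=\alpha_{ir}\cdot(1,-2,1).
\]
Each triple is a second difference, so
\begin{equation}\label{eq:moments}
\sum_{u=1}^K e_i(u)=\sum_{u=1}^K u\,e_i(u)=0 .
\end{equation}
For $s\in\{-1,+1\}$ and $u=1,\dots,K$, let
\[
t_i(u;s)=5(K+1-u)+s\,e_i(u),\qquad M_i=5K+3+(n-i)L .
\]
The numbers $t_i(u;s)$ are positive and smaller than every $M_j$. Since $|e_i(u)|\le2$, a smaller position always has a larger value of $t$, whatever the components and signs.

\textbf{Choice components.} If $s_i$ is a choice, $g_i$ is the AND of two lists, labeled $+1$ and $-1$. In list $s$ the head has score $M_i$ and position $u$ has score $t_i(u;s)$. The probabilities are of order $\delta$ and are calibrated in Proposition \ref{prop:calib}.

\textbf{Coin components.} If $s_i$ is a coin, $g_i$ is the AND of one list and one further leaf. That leaf is true with probability $1/2$, and I identify it with the coin $s_i$. The head of the list has score $3M_i$ and position $u$ has score $t_i(u;+1)$. A leaf of score $m$ is true with probability $\delta^2m$.

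\begin{proposition}\label{prop:calib}
Rational probabilities for the choice components can be computed in polynomial time such that the following hold.
\begin{enumerate}
\item Every rare leaf is true with probability $O(\delta)$, and the probabilities strictly decrease along each list. Every component is true with probability $O(\delta^2)$.
\item For each leaf $a$ of a choice component, the probability that both $a$ and the opposite list are true is $\delta^2m_a+O(\delta^3)$.
\item For a choice component evaluated on its own, scanning the lists in either order is optimal. For a coin component on its own, it is optimal to test the coin and then, if it is true, to scan the list.
\end{enumerate}
\end{proposition}

\subsection{Effective Values}

Suppose the tester could pay $y$ to be excused from the task. Consider an action that, together with its follow-up tests, costs $c$ in expectation and proves a component true with probability $\mu$. Taking this action before paying $y$ is worthwhile if $\mu y\ge c$. The point of indifference is $y=c/\mu$. I measure reservation values by the rescaled reciprocal $\mu/(\delta^2c)$, so that larger values are better.

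Once a coin is known to be true, testing a leaf $a$ of its list is an inspection with value $m_a$. Testing the coin itself is a discovery. Followed by the head when it is true, it has $c=3/2$ and $\mu=3\delta^2M_i/2$, so its value is $M_i$. Testing a leaf $a$ of a choice component is also a discovery, because a true outcome makes it worthwhile to scan the opposite list. Its value is $m_a+O(\delta)$.

As in Greminger (2022), I cap the value of each inspection by the value of the discovery that precedes it. This gives the \emph{effective values}
\[
w_a=\begin{cases}M_i&\text{if $a$ is a head or the coin of component $i$},\\ m_a&\text{if $a$ is a tail leaf}.\end{cases}
\]

With probability $1-O(\delta)$ all rare leaves are false. The run of a policy on such an input is called \emph{quiet}, and it depends only on the coins. A test on a quiet run is \emph{regular} if its component is not yet determined and one of the following holds:
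\begin{itemize}
\item it is in a choice component, and no leaf of the opposite list has been tested;
\item it is a coin, or it is in the list of a coin that has been found true.
\end{itemize}
A \emph{schedule} is a policy for quiet runs that makes only regular tests. In a choice component, a schedule tests exactly the leaves of one list, whose label I call $s_i$. In a coin component it tests the coin, and then the whole list if $s_i=1$. A run of a schedule therefore defines an outcome $s$ of the game, although possibly out of turn. For such a run let
\[
H(s)=\sum\max\{w_a,w_b\},\qquad J=\sum (w_b-w_a)^+ .
\]
Both sums range over the pairs of tests from different components in which $a$ comes before $b$. The quantity $H$ depends only on $s$. The quantity $J$ measures how far the order departs from decreasing effective values.

Let $V_0$ be the sum over components of the optimal cost of evaluating the component on its own. Clearly $C^*\le V_0$. Theorem \ref{thm:eff} describes how much is saved by stopping at the first true component.

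\begin{theorem}\label{thm:eff}
\begin{enumerate}
\item For every policy $\pi$ with $C(\pi)\le V_0+\delta^2$ there is a schedule with the same first test such that
\[
C(\pi)\ge V_0-\delta^2\,\E[H(s)-J]-O(\delta^3).
\]
\item For every strategy in the game there is a policy $\pi$ with
\[
C(\pi)=V_0-\delta^2\,\E[H(s)]+O(\delta^3),
\]
where $s$ is the outcome of the strategy.
\end{enumerate}
\end{theorem}

The intuition is that a tester who has started one list cannot afford to switch. A switch wastes a whole test, whereas the savings at stake are of order $\delta^2$. Her first test in a component thus commits her to one set of effective values, and what remains is to sort the tests.

\subsection{Expected Cost}

The tails of two components interact only where they have the same position. The scores were chosen so that this interaction reproduces the terms of the game.

\begin{proposition}\label{prop:H}
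There is a function $H_0$ of the coins alone such that $H(s)=H_0-2\Phi(s)$. The expectation $\E H_0$ is computable in polynomial time.
\end{proposition}

The heads are spaced $L$ apart. This makes it unprofitable to open components out of turn, for instance to see a coin before making an earlier choice. Put $\kappa=V_0-\delta^2\,\E H_0$, which is computable in polynomial time by Fact \ref{fact}.

\begin{proposition}\label{prop:cost}
The optimal cost is $C^*=\kappa+2\delta^2\val+O(\delta^3)$. Suppose further that $s_1$ is a choice and that $C(\pi)\le V_0+\delta^2$.
\begin{enumerate}
\item If the first test of $\pi$ is in list $\pm1$ of $g_1$, then $C(\pi)\ge\kappa+2\delta^2\val^\pm-O(\delta^3)$.
\item If the first test of $\pi$ is outside $g_1$, then $C(\pi)\ge\kappa+2\delta^2(\val+1)-O(\delta^3)$.
\end{enumerate}
\end{proposition}

\section{Comparison of Testing Problems}

Proposition \ref{prop:cost} separates the roles of the two kinds of component, as Table \ref{tab} summarizes.

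\textbf{Coins only.} Each component has one sensible route of discovery. There is nothing to optimize in the game, and testing in decreasing order of effective value is optimal up to $O(\delta^3)$. This mirrors the search and discovery problem, in which available actions are independent of each other.

\textbf{Choices only.} Each component has two routes, and taking one makes the other useless. Given a graph with $\ell$ edges, use one choice per vertex and one term with $\varepsilon_r=1$ per edge. Then
\[
C^*=\kappa+2\delta^2(\ell-2\cdot\text{maximum cut})+O(\delta^3).
\]
Competing routes alone therefore make the problem NP-hard.

\textbf{Choices and coins.} A coin decides whether a tail is added to the remaining tests. This changes which routes are best in the components opened later. The alternation between observing and committing lifts the problem to PSPACE.

\begin{table}[htb]\centering
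\caption{What the tester must solve to reach accuracy $O(\delta^3)$}\label{tab}
\begin{tabular}{ll}\toprule
Components & Task\\\midrule
Coins only & Sorting by effective value\\
Choices only & Quadratic optimization over signs, including Max-Cut\\
Choices and coins & A quadratic game against nature\\\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}

Optimal testing of AND--OR trees is solved by a ratio rule at depth two and is PSPACE-complete at depth three. Effective values, which were introduced to make search problems tractable, also locate this boundary. They reduce the dynamic problem to a sum over pairs of tests, and this sum can encode any quadratic game once the tester may choose how to discover each alternative.

Two questions remain. One is whether general trees admit a constant-factor approximation. The other is the complexity of deep trees whose leaves all have the same cost and probability.

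\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Allen, S., L. Hellerstein, D. Kletenik and T. \"Unl\"uyurt (2017). Evaluation of monotone DNF formulas. \emph{Algorithmica} 77.

Armstrong, M. (2017). Ordered consumer search. \emph{Journal of the European Economic Association} 15.

Boros, E. and T. \"Unl\"uyurt (2000). Sequential testing of series-parallel systems of small depth. In \emph{Computing Tools for Modeling, Optimization and Simulation}. Kluwer.

Bowers, R., E. Lindgren and B. Waggoner (2025). Combinatorial Markov search. arXiv:2502.08976.

Chawla, S., D. Christou and T. Dang (2025). Commitment gap via correlation gap. arXiv:2508.20246.

Choi, M., A. Y. Dai and K. Kim (2018). Consumer search and price competition. \emph{Econometrica} 86.

Condon, A., J. Feigenbaum, C. Lund and P. Shor (1997). Random debaters and the hardness of approximating stochastic functions. \emph{SIAM Journal on Computing} 26.

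Deshpande, A., L. Hellerstein and D. Kletenik (2016). Approximation algorithms for stochastic submodular set cover with applications to Boolean function evaluation and min-knapsack. \emph{ACM Transactions on Algorithms} 12.

Doval, L. (2018). Whether or not to open Pandora's box. \emph{Journal of Economic Theory} 175.

Fu, H., J. Li and D. Liu (2023). Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. \emph{STOC}.

Goldwasser, S. and M. Sipser (1986). Private coins versus public coins in interactive proof systems. \emph{STOC}.

Greiner, R., R. Hayward, M. Jankowska and M. Molloy (2006). Finding optimal satisficing strategies for and-or trees. \emph{Artificial Intelligence} 170.

Greminger, R. P. (2022). Optimal search and discovery. \emph{Management Science} 68.

Happach, F., L. Hellerstein and T. Lidbetter (2022). A general framework for approximating min sum ordering problems. \emph{INFORMS Journal on Computing} 34.

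Hellerstein, L., D. Kletenik, N. Liu and R. T. Witter (2022). Adaptivity gaps for the stochastic Boolean function evaluation problem. \emph{WAOA}.

Keller, G. and A. Oldale (2003). Branching bandits: A sequential search process with correlated pay-offs. \emph{Journal of Economic Theory} 113.

Kleinberg, R., B. Waggoner and E. G. Weyl (2016). Descending price optimally coordinates search. \emph{EC}.

Papadimitriou, C. H. (1985). Games against nature. \emph{Journal of Computer and System Sciences} 31.

Shamir, A. (1992). IP = PSPACE. \emph{Journal of the ACM} 39.

Skutella, M. (2001). Convex quadratic and semidefinite programming relaxations in scheduling. \emph{Journal of the ACM} 48.

Smith, W. E. (1956). Various optimizers for single-stage production. \emph{Naval Research Logistics Quarterly} 3.

Tarsi, M. (1983). Optimal search on some game trees. \emph{Journal of the ACM} 30.

\"Unl\"uyurt, T. (2004). Sequential testing of complex systems: A review. \emph{Discrete Applied Mathematics} 142.

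Weber, R. (1992). On the Gittins index for multiarmed bandits. \emph{Annals of Applied Probability} 2.

Weitzman, M. L. (1979). Optimal search for the best alternative. \emph{Econometrica} 47.

Whittle, P. (1980). Multi-armed bandits and the Gittins index. \emph{Journal of the Royal Statistical Society B} 42.
\par\endgroup

\appendix
\section*{Appendix}
\section{Proofs of the Theorems and Propositions}

Theorem \ref{thm:main} follows from Propositions \ref{prop:game} and \ref{prop:cost}. Proposition \ref{prop:cost} rests on Theorem \ref{thm:eff} and Proposition \ref{prop:H}. Theorem \ref{thm:eff} uses only Proposition \ref{prop:calib}, which is proved in Appendix B.

\subsection{Theorem \ref{thm:main}}

\begin{proof}
The recursion \eqref{eq:bellman} has depth at most $N$. Every value in it is at most $\sum_ac_a$ and has a denominator dividing the product of the denominators in the input. Hence $C^*$ is computable in polynomial space.

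For hardness, take the game and the integer $\theta$ of Proposition \ref{prop:game}, and build the formula of Section 5 with $1/\delta$ a power of two. It has depth three and $n\ell\le N\le 2n(K+1)$ leaves. Round each probability to the nearest multiple of $\delta^3$. The probabilities stay in $(0,1)$. The distribution of the input moves by at most $N\delta^3$ in total variation, so the cost of each policy changes by at most $N^2\delta^3=O(\delta^3)$.

Choose $1/\delta$ polynomial in $n\ell$ and so large that the rounding error plus any one of the errors in Proposition \ref{prop:cost} is at most $\delta^2/10$. Choose $\gamma$ such that $\delta^{-3}\le N^\gamma$ and $N^{1-\gamma}\le\delta^2/2$. From now on costs refer to the rounded instance.

Set $\tau=\kappa+\delta^2(2\theta-\frac23)$. If the word is in the language, then $\val\le\theta-\frac23$. Otherwise $\val=\theta$. By Proposition \ref{prop:cost},
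\begin{equation}\label{eq:gap}
C^*\le\tau-\tfrac{17}{30}\delta^2\ \text{ in the first case},\qquad C^*\ge\tau+\tfrac{17}{30}\delta^2\ \text{ in the second}.
\end{equation}
Since $C^*\le N$, a relative error of $N^{-\gamma}$ is an absolute error of at most $\delta^2/2$. This proves that the first two tasks are hard.

Now let $C(\pi)\le(1+N^{-\gamma})C^*\le C^*+\delta^2/2$. Before rounding, $\pi$ costs at most $V_0+\delta^2$, so Proposition \ref{prop:cost} applies to it. We have
\[
C(\pi)\le\kappa+\delta^2\bigl(2\val+\tfrac35\bigr).
\]
A first test outside $g_1$ would give $C(\pi)\ge\kappa+\delta^2(2\val+2-\frac1{10})$. A first test in the list with the larger of $\val^+$ and $\val^-$ would give $C(\pi)\ge\kappa+\delta^2(2\val+\frac43-\frac1{10})$. Both are impossible. The first test therefore lies in list $+1$ of $g_1$ exactly when the word is in the language.
\end{proof}

\subsection{Theorem \ref{thm:eff}}

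\begin{proof}
Let $V_i(h)$ be the least expected number of further tests needed to determine $g_i$ alone after history $h$. Put $V=\sum_iV_i$ and $V_{-i}=V-V_i$, so that $V(\emptyset)=V_0$ and $V\le N$.

\medskip\noindent\emph{Step 1: A cost identity.}
Fix a policy $\pi$. Let $T$ be its number of tests and $h_t$ the history after $t$ tests. For $t\le T$ define the \emph{regret}
\[
\rho_t=1+\E[V(h_t)\mid h_{t-1}]-V(h_{t-1}).
\]
A test changes only the term of $V$ that belongs to its own component. The Bellman equation of that component gives $\rho_t\ge0$, with equality if the test is optimal for the component alone. Also, learning a leaf for free cannot raise the optimal expected cost, so each $V_i(h_t)$ is a supermartingale. Summing the regrets gives the usual telescoping identity
\begin{equation}\label{eq:identity}
C(\pi)=V_0+\E\sum_{t\le T}\rho_t-\E V(h_T).
\end{equation}
If $f$ is false, every component is determined at $h_T$ and $V(h_T)=0$. If $f$ is true, exactly one component is known to be true at $h_T$. Call it the \emph{winner}. Since $\Prob(f\text{ true})=O(\delta^2)$, we have $\E V(h_T)=O(\delta^2)$.

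\medskip\noindent\emph{Step 2: Irregular tests are costly.}
For a history $h$ with no true rare leaf, let $\bar V_i(h)$ be the value of $V_i(h)$ when the probabilities of all rare leaves are replaced by zero. The tests must still determine $g_i$ logically. This replacement moves the distribution by $O(\delta)$ in total variation, so $V_i(h)=\bar V_i(h)+O(\delta)$.

In a choice component, $\bar V_i$ is the smaller of the numbers of untested leaves in the two lists. In a coin component with $q$ untested rare leaves, $\bar V_i$ is $0$ if the coin is false, $q$ if it is true, and $\min\{q,1+q/2\}$ if it is untested.

Consider the first irregular test on a quiet run. There are three cases.
\begin{itemize}
\item Its component is already determined. The regret is $1$.
\item It is the first test in the second list of a choice component. A false outcome leaves $\bar V_i$ unchanged, so the regret is $1+O(\delta)$.
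\item It is a rare leaf whose coin is untested. Then $q=K+1\ge4$, and a false outcome lowers $\bar V_i$ by $1/2$. The regret is $1/2+O(\delta)$.
\end{itemize}
In each case the regret is at least $1/4$. Let $\beta$ be the probability, over the coins, that the quiet run contains an irregular test. All rare leaves are false with probability at least $1/2$, independently of the coins. Hence $\E\sum_t\rho_t\ge\beta/8$.

If $C(\pi)\le V_0+\delta^2$, then \eqref{eq:identity} gives $\beta=O(\delta^2)$. In particular, the first test of $\pi$ is regular. Define a schedule $\sigma$ that follows the quiet runs of $\pi$ until just before the first irregular test, and then finishes with regular tests by a fixed rule. It has the same first test as $\pi$ and agrees with the quiet run of $\pi$ with probability $1-O(\delta^2)$.

\medskip\noindent\emph{Step 3: The savings.}
For a rare leaf $a$, let $i(a)$ be its component and let $D_a$ be the event that $a$ is the first true rare leaf tested. These events are disjoint, and one of them occurs whenever $f$ is true. If $D_a$ occurs and the winner is not $i(a)$, then $a$ and some other component are both true. This has probability $O(\delta^3)$. Therefore
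\begin{equation}\label{eq:winner}
\E V(h_T)\le\sum_a\E\bigl[\one_{D_a}\one\{g_{i(a)}\text{ true}\}\,V_{-i(a)}(h_T)\bigr]+O(\delta^3).
\end{equation}

Fix $a$, write $i=i(a)$, and condition on all leaves of $g_i$. The other components are independent of these leaves, so $V_{-i}(h_t)$ remains a supermartingale. The event $D_a$ is decided when $a$ is tested. By optional stopping, the term for $a$ in \eqref{eq:winner} does not decrease if we replace $h_T$ by the history at that moment.

On $D_a$, the run agrees with the quiet run for the same coins until $a$ is tested. So $V_{-i}$ at that moment equals its value on the quiet run. Call this value $v_a$; it is a function of the coins. If $a$ is on the quiet run, then
\begin{equation}\label{eq:mass}
\Prob(D_a,\ g_i\text{ true}\mid\text{coins})\le\delta^2m_a+O(\delta^3).
\end{equation}
For a choice component this is part 2 of Proposition \ref{prop:calib}, and for a coin component it holds because $p_a=\delta^2m_a$. If $a$ is not on the quiet run, $D_a$ cannot occur. Thus
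\begin{equation}\label{eq:savings}
\E V(h_T)\le\delta^2\,\E\sum_{a\text{ on the quiet run}}m_av_a+O(\delta^3),
\end{equation}
where coins are given the score $m_a=0$.

I also need a case of equality. Suppose that all quiet runs are regular, and that after the first true rare leaf the policy stays in that component until it is determined. Then the earlier rare tests on the quiet run avoid the list opposite to $a$, and in a coin component the coin is true. These earlier tests are all false with probability $1-O(\delta)$, independently of $a$ and of the opposite list. So \eqref{eq:mass} holds with equality. On the event in \eqref{eq:mass} the winner is $i$ and $V(h_T)=v_a$. Hence \eqref{eq:savings} holds with equality up to $O(\delta^3)$.

\medskip\noindent\emph{Step 4: From scores to effective values.}
For a test $a$ on a run of a schedule, let $R_a$ be the number of later tests in other components. Every schedule makes $K+1$ tests in a choice component and $1+(K+1)s_j$ tests in a coin component $j$. By the formulas in Step 2, $\bar V_j$ is therefore the conditional expected number of remaining tests in component $j$. So $v_a$ is the conditional expectation of $R_a$, up to $O(\delta)$, and
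\begin{equation}\label{eq:tower}
\E\sum_am_av_a=\E\sum_am_aR_a+O(\delta).
\end{equation}

Next I show that
\begin{equation}\label{eq:cap}
\E\sum_am_aR_a\le\E\sum_aw_aR_a .
\end{equation}
Scores and effective values differ only for the coin and the head of a coin component $i$. Their contribution to the right side minus the left side is
\[
M_i\,\E\bigl[R_{\text{coin}}-2s_iR_{\text{head}}\bigr]\ \ge\ M_i\,\E\bigl[(1-2s_i)R_{\text{coin}}\bigr].
\]
The inequality holds because the head, if it is tested, comes after the coin. Now $R_{\text{coin}}$ is the total number of tests in the other components minus the number made before the coin. Both numbers depend only on the other coins. Hence $R_{\text{coin}}$ is independent of $s_i$, and the last expectation is zero. This proves \eqref{eq:cap}, with equality if each true coin is followed at once by its head.

Finally, $w_a=\max\{w_a,w_b\}-(w_b-w_a)^+$ gives
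\begin{equation}\label{eq:pairs}
\sum_aw_aR_a=H(s)-J .
\end{equation}

\medskip\noindent\emph{Step 5: The two claims.}
For the first claim, drop the regrets in \eqref{eq:identity} and apply \eqref{eq:savings}. By Step 2, replacing the quiet runs of $\pi$ by those of $\sigma$ changes the expectation in \eqref{eq:savings} by $O(\delta^2)$. Then apply \eqref{eq:tower}, \eqref{eq:cap} and \eqref{eq:pairs} to $\sigma$.

For the second claim, fix a strategy and define a schedule as follows. Visit $i=1,\dots,n$ in order. In a choice component, test the head of the list that the strategy prescribes. In a coin component, test the coin and, if it is true, the head. Then test the tails of all these lists in non-increasing order of effective value. This schedule has $J=0$, and its outcome is that of the strategy.

Let $\pi$ follow this schedule until a rare leaf is true. It then finishes that component and, if necessary, the others one at a time. In each component it continues an optimal policy from part 3 of Proposition \ref{prop:calib}. This is possible because the schedule tests each list in decreasing order of probability. All regrets are zero, and \eqref{eq:savings} and \eqref{eq:cap} hold with equality. The claim follows from \eqref{eq:identity}, \eqref{eq:tower} and \eqref{eq:pairs}.
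\end{proof}

\subsection{Proposition \ref{prop:game}}

\begin{proof}
Every language in PSPACE has a public-coin interactive proof with completeness $2/3$ and soundness error $1/3$ (Shamir, 1992; Goldwasser and Sipser, 1986). So a word can be mapped in polynomial time to a NAND circuit whose inputs are prover bits and fair coins, set in a fixed order and in full view. The best acceptance probability $A$ is at least $2/3$ if the word is in the language, and at most $1/3$ otherwise.

Add a prover bit $b_1$ at the beginning and a coin at the end. The new circuit runs the old one if $b_1=1$ and outputs the new coin if $b_1=0$. The best acceptance probabilities in these two cases are $A$ and $1/2$.

Next append one prover bit $b_G$ for each gate $G$, meant to be its output. If $u$ and $v$ are the bits representing the inputs of $G$, put $\lambda_G=u+v+2b_G-2$. Then $\lambda_G\in\{0,1\}$ if $b_G$ is the NAND of $u$ and $v$, and $\lambda_G\in\{-2,-1,2\}$ otherwise. Define
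\[
\Psi=1-b_{\text{output}}+\sum_G\lambda_G(\lambda_G-1).
\]
With correct gate bits, $\Psi$ is $0$ if the circuit accepts and $1$ if it rejects. With any other gate bits, $\Psi\ge2$. The least value of $\E\Psi$ is thus $1-A$ subject to $b_1=1$, and $1/2$ subject to $b_1=0$.

Write each prover bit as $(1+s_i)/2$ with a choice $s_i$. Use $s_i^2=1$ for choices and $s_i^2=s_i$ for coins. Then $4\Psi$ becomes a multilinear polynomial of degree at most two with polynomially bounded integer coefficients. Let $c$ be its constant term, and remove it. Append a last coin $s_n$ and replace each linear term $d\,s_i$ by $2d\,s_is_n$, which has the same expectation under every strategy. Splitting coefficients into repeated terms gives a quadratic game with $\E\Phi=4\,\E\Psi-c$. Hence $\val^-=2-c$ and $\val^+=4(1-A)-c$. Take $\theta=2-c$.
\end{proof}

\subsection{Proposition \ref{prop:circuit}}

\begin{proof}
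It is known that MA is contained in PSPACE. For the converse, map a word to the rounded instance in the proof of Theorem \ref{thm:main}. The prover sends a circuit. The verifier turns it into a policy by replacing any illegal output with the first untested leaf. She runs this policy on $\lceil 10N^2\delta^{-4}\rceil$ random inputs and accepts if the average cost is at most $\tau$. The inputs can be sampled exactly, as all probabilities are dyadic.

By \eqref{eq:gap}, an optimal policy costs less than $\tau-\delta^2/2$ if the word is in the language. Otherwise every policy costs more than $\tau+\delta^2/2$. Costs lie in $[0,N]$, so Hoeffding's inequality bounds the error probability by $e^{-5}$.
\end{proof}

\subsection{Proposition \ref{prop:H}}

\begin{proof}
Component $i$ contributes one test of value $M_i$, or two if it is a coin component with $s_i=1$. If $s_i\ne0$, it also contributes $K$ tail tests with values $t_i(u;s_i)$. Every $M_i$ exceeds every tail value. Hence the pairs that include a head or a coin contribute an amount that depends only on the coins.

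It remains to consider the tails of two components $i\neq j$ with $s_is_j\ne0$. Abbreviate $t_i(u)=t_i(u;s_i)$. Of two different positions, the smaller has the larger value. So these pairs contribute
\[
\sum_{u=1}^K(K-u)\bigl(t_i(u)+t_j(u)\bigr)+\sum_{u=1}^K\max\{t_i(u),t_j(u)\}.
\]
By \eqref{eq:moments}, the first sum does not depend on $s_i$ or $s_j$. Using $\max\{x,y\}=(x+y+|x-y|)/2$ and \eqref{eq:moments} again, the second sum is a constant plus
\[
\frac12\sum_{u=1}^K\bigl|s_ie_i(u)-s_je_j(u)\bigr|=2\sum_{r=1}^{\ell}\bigl|s_i\alpha_{ir}-s_j\alpha_{jr}\bigr| .
\]
If $\{i_r,j_r\}=\{i,j\}$, both entries in the $r$th summand are $\pm1$, and the summand equals $1-\varepsilon_rs_is_j$. Otherwise at most one entry is nonzero, and the summand does not depend on the signs. The two tails therefore contribute
\[
c_{ij}\,\one\{s_is_j\ne0\}-2\sum_{r:\,\{i_r,j_r\}=\{i,j\}}\varepsilon_rs_is_j
\]
for a constant $c_{ij}$. This formula is also correct when $s_is_j=0$, and the indicator depends only on the coins. Summing over pairs of components gives $H=H_0-2\Phi$.

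To compute $\E H_0$, set all choices to $+1$ and evaluate $\E[H+2\Phi]$. It is a sum over pairs of components, and each summand involves at most two coins.
\end{proof}

\subsection{Proposition \ref{prop:cost}}

\begin{proof}
The second part of Theorem \ref{thm:eff} and Proposition \ref{prop:H} give $C^*\le\kappa+2\delta^2\val+O(\delta^3)$.

For the lower bounds, let $C(\pi)\le V_0+\delta^2$, which includes every optimal policy. Take the schedule from the first part of Theorem \ref{thm:eff} and let $s$ be its outcome. Then
\begin{equation}\label{eq:lower}
C(\pi)\ge\kappa+\delta^2\,\E[2\Phi(s)+J]-O(\delta^3).
\end{equation}
Let $B$ be the event that the schedule does not open the components in the order $1,\dots,n$. On $B$, some test in a component $j$ precedes all tests in a component $i<j$. That test has effective value at most $M_j$, and component $i$ has a later test of value $M_i\ge M_j+L$. Hence $J\ge L\one_B$.

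Define a strategy as follows. To set a choice $s_i'$, simulate the schedule until it is about to make its first test in a component with index at least $i$. The simulation needs only coins with index below $i$, which the player has seen. If that test is in component $i$, let $s_i'$ be the label of its list. Otherwise let $s_i'=+1$.

Outside $B$, the outcome $s'$ of this strategy equals $s$. Since $|\Phi|\le\ell$, we get $\Phi(s)\ge\Phi(s')-2\ell\one_B$. With $L=4\ell+2$, inequality \eqref{eq:lower} becomes
\[
C(\pi)\ge\kappa+2\delta^2\bigl(\E\Phi(s')+\Prob(B)\bigr)-O(\delta^3).
\]
As $\E\Phi(s')\ge\val$, this proves the formula for $C^*$. If the first test is in list $\pm1$ of $g_1$, then $s_1'=\pm1$ and $\E\Phi(s')\ge\val^\pm$. If it is outside $g_1$, then $\Prob(B)=1$.
\end{proof}

\section{Further Details on the Probabilities}

\begin{proof}[Proof of Proposition \ref{prop:calib}]
Fix a choice component $i$. By \eqref{eq:moments}, its two lists have the same total score $S_i$. Put $\eta_i=\delta\lceil\delta^{-1}S_i^{-1/2}\rceil$, a rational number between $S_i^{-1/2}$ and $S_i^{-1/2}+\delta$. Give a leaf of score $m$ the provisional probability $\delta\eta_im$.

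A list with decreasing probabilities $p_0,\dots,p_K$ has scanning cost $\sum_{v=0}^K\prod_{u<v}(1-p_u)$ and is false with probability $\prod_{u=0}^K(1-p_u)$. Its ratio in the sense of Fact \ref{fact} is therefore
\begin{equation}\label{eq:ratio}
Q=\sum_{v=0}^K\prod_{u=v}^K\frac1{1-p_u}=K+1+\sum_{u=0}^K(u+1)p_u+O(\delta^2).
\end{equation}
By \eqref{eq:moments}, the sum $\sum_u(u+1)p_u$ is the same for the two lists. Their ratios $Q'\le Q''$ thus satisfy $Q'/Q''=1-O(\delta^2)$.

In the list with ratio $Q'$, replace $1-p_K$ by $(1-p_K)Q'/Q''$. Every product in \eqref{eq:ratio} contains the factor $1/(1-p_K)$, so the two ratios become exactly equal. The change raises $p_K$ by $O(\delta^2)$. Consecutive provisional probabilities differ by at least $\delta S_i^{-1/2}$, so the probabilities still strictly decrease along the list. All these numbers are rational and computable in polynomial time.

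Each leaf $a$ now has probability $\delta\eta_im_a+O(\delta^2)$, and each list is true with probability $\delta\eta_iS_i+O(\delta^2)$. Since $\eta_i^2S_i=1+O(\delta)$, the product of these two numbers is $\delta^2m_a+O(\delta^3)$. This proves part 2, and part 1 for choice components. For coin components, part 1 is immediate from the definition.

Part 3 follows from Fact \ref{fact}. The two lists of a choice component have equal ratios. In a coin component the coin has ratio $2$, while the list has ratio at least $K+1\ge4$.
\end{proof}

\end{document}
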